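\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathcal}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\KM}{K_{\mathrm{mag}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Density of positive entropy for magnetic flows]
{Density of positive topological entropy for magnetic flows on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be any 2-form on a closed oriented riemannian surface. We prove
that, on every positive energy level, the magnetic flow acquires positive
topological entropy after an exact $C^1$-small perturbation of $\Omega$. No
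assumption on closed orbits is needed. The perturbation can be taken
$C^\infty$-small for almost every energy, and for every energy if $\Omega$ is
exact. As a consequence, on each level positive entropy holds for a
$C^\infty$-open and dense set of 2-forms. The proof is variational and applies to
levels that are not of contact type.
\end{abstract}

\maketitle

\section{Introduction and statements}

Throughout, $(M,g)$ is a closed connected oriented riemannian surface, $\Omega_0$
is its area form and $i$ is the rotation by $\pi/2$ in $TM$. We write the
elements of the space $\Omega^2(M)$ of smooth 2-forms as $\Omega=f\,\Omega_0$, and
measure them by the $C^r$-norms of $f$. The {\it magnetic flow} of $\Omega$ is the
flow on $TM$ of the equation
\[
 \frac{D}{dt}\dot\gamma=f(\gamma)\ i\cdot\dot\gamma .
\]
It preserves the levels $T^cM=\{\frac12|v|^2=c\}$, $c>0$. We write
$h_{top}(\Omega,c)$ for its topological entropy on $T^cM$.

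Miranda \cite{Mi} studied when this entropy can be made positive by adding a small
exact form to $\Omega$, with $g$ and $c$ fixed. He proved that a $C^\infty$-small
form suffices if $T^cM$ contains a non-hyperbolic closed orbit
\cite[theorem 1.1]{Mi}, and that a $C^1$-small form suffices if $T^cM$ contains
infinitely many closed orbits \cite[theorem 1.2]{Mi}. These hypotheses can fail:
the horocycle flow is a magnetic flow without closed orbits. Moreover, it is not
known whether every level below Ma\~n\'e's critical value carries a closed orbit
(see \cite{ABM}).

The second of Miranda's theorems rests on a Franks' lemma, as does the earlier
result of Contreras and Paternain \cite{CP} for geodesic flows. Arbieto and Castro
\cite{AC} extended that lemma to magnetic flows in higher dimension. By the same
method, Contreras, Miranda and Perona \cite{CMPe} obtained positive entropy for
Tonelli lagrangians on surfaces, which include the exact magnetic flows, after
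adding a $C^2$-small potential. This method only gives perturbations that are
$C^1$-small at the level of vector fields. In the $C^\infty$-topology, density of
positive entropy was proved by Knieper and Weiss \cite{KW} for geodesic flows on
$S^2$, and by Colin, Dehornoy, Hryniewicz and Rechtman \cite{CDHR} for Reeb flows
in dimension three, with arbitrary perturbations of the contact form. But
magnetic energy levels are often not of contact type. For instance, if $\Omega$
is exact and $M\neq T^2$, no level below the strict critical value is of contact
type \cite{CMPa}.

Our first theorem removes the hypothesis from \cite[theorem 1.2]{Mi}. The second
one also replaces $C^1$ by $C^\infty$.

\begin{thm}\label{T1}
For every $\Omega\in\Omega^2(M)$ and every $c>0$ there are exact 2-forms $d\eta$,
arbitrarily small in the $C^1$-topology, with $h_{top}(\Omega+d\eta,c)>0$.
\end{thm}

\begin{thm}\label{T2}
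There is a meagre set $\m N\subset\R\setminus\{0\}$ of Lebesgue measure zero,
depending only on $(M,g)$, with the following property. If $\Omega\in\Omega^2(M)$
and $c>0$ satisfy $c^{-1/2}\int_M\Omega\notin\m N$, then there are exact 2-forms
$d\eta$, arbitrarily small in the $C^\infty$-topology, with
$h_{top}(\Omega+d\eta,c)>0$.

In particular, this conclusion holds for every $c>0$ if $\Omega$ is exact, and
for almost every $c>0$ in general.
\end{thm}

We do not know whether $\m N$ can be taken empty. It plays no role if the
cohomology class is allowed to move.

\begin{cor}\label{C}
\begin{itemize}
\item[(a)] For every $c>0$, the condition $h_{top}(\Omega,c)>0$ is $C^\infty$-open
and dense in $\Omega^2(M)$, and also in the space of exact 2-forms.
\item[(b)] Every cohomology class contains a $C^\infty$-residual set of forms
$\Omega$ for which $\{c;\ h_{top}(\Omega,c)>0\}$ is open and dense in $(0,\infty)$.
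\end{itemize}
\end{cor}

Let us describe the proof. By \cite[theorem 1.1]{Mi}, we may assume that all closed
orbits are hyperbolic, and we have to find a homoclinic orbit. In section
\ref{S3} we define minimax values which are bounded and monotone in a parameter,
so that their derivatives are integrable. In section \ref{S4}, an equivariant
argument modulo $3$ gives a prime closed orbit $\gamma$ of Morse index three. In
section \ref{S5} we deform $\Omega$ so that the action of $\gamma$ stays fixed,
while the action of any other closed orbit grows at a rate that controls the
time it spends away from $\gamma$. The homology created by a high iterate
$\gamma^n$ must be cancelled by a critical point whose action differs from that
of $\gamma^n$ by a bounded amount. Because the index is three, this point is not
an iterate of $\gamma$. For almost every parameter it spends a bounded time away
from $\gamma$, and as $n\to\infty$ we obtain a homoclinic orbit. The theorems are
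deduced in section \ref{S6}. The appendix treats the critical level.

Several ingredients come from earlier work. The monotonicity argument is due to
Struwe \cite{St}, and was applied to magnetic flows in \cite{Co,AB,AMMP}. Lemma
\ref{L-insert} is a version of the Novikov--Taimanov principle of throwing out
cycles \cite{Ta}, with Bangert's device of moving one loop at a time \cite{Ba}.
Equivariant Morse theory modulo a prime was applied to hyperbolic closed
geodesics by Hingston \cite{Hi}. Ginzburg and G\"urel \cite{GG}, and \c{C}ineli,
Ginzburg and G\"urel \cite{CGG}, combined high iterates of a hyperbolic orbit with
a uniform bound on action differences to produce infinitely many closed orbits.

\section{Preliminaries: closed orbits and homoclinic orbits}\label{S2}

Up to a constant time change, the flow of $f\Omega_0$ on $T^cM$ is conjugate to the
flow of $(f/\sqrt{2c})\,\Omega_0$ on the unit tangent bundle $SM$. So we work on
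$SM$, where the flow $\phi^f_t$ is generated by $X^f=X^0+fV$. Here $X^0$ is the
geodesic vector field and $V$ generates the rotation of the fibres. The orbits
project to the unit speed curves of geodesic curvature $f$, which we call
{\it $f$-geodesics}.

Let $\bar f$ be the mean value of $f$, and let
$\m F_a=\{f\in C^\infty(M);\ \bar f=a\}$. The exact perturbations are those that
preserve $\bar f$. Let $\m P$ be the set of $f$ such that $\phi_t^f$ has positive
topological entropy. By the theorems of Smale and Katok (\cite{Ka}; see \cite{LS}
for flows), $f\in\m P$ if and only if some hyperbolic closed orbit has a
transversal homoclinic orbit. Hence $\m P$ is $C^1$-open.

Along an $f$-geodesic $\gamma$, the linearized flow modulo $X^f$ is given by
\begin{equation}\label{jacobi}
 \ddot y+\KM\,y=0,\qquad \KM=K-df(i\cdot\dot\gamma)+f^2,
\end{equation}
where $K$ is the gaussian curvature \cite[section 4]{Mi}. If $\gamma$ is closed of
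length $T$, its {\it index} $\ind\gamma$ is the index of the quadratic form
$Q(y)=\int_0^T(\dot y^2-\KM y^2)\,dt$ on $T$-periodic functions. If $\gamma$ is
hyperbolic, then $Q$ is non-degenerate, and Bott's formula \cite{Bo} for the
iterates reads
\begin{equation}\label{bott}
 \ind\gamma^m=m\,\ind\gamma .
\end{equation}

Let $\mu(f)\in[0,\infty]$ be the supremum of
$\int_D f\Omega_0\big/\length(\partial D)$ over the smooth maps $D$ from a disc to
$M$ with non-constant boundary. For $M\ne S^2$, Ma\~n\'e's critical value of the
universal covering is $\mu(f)^2/2$. We say that $f$ is {\it admissible} if $M=S^2$
or $\mu(f)>1$. This is a $C^0$-open condition.

We shall use the following known results.

\begin{thm}\label{known}
In each of the following cases, $f$ belongs to the $C^\infty$-closure of
$\m P\cap\m F_{\bar f}$.
\begin{itemize}
\item[(a)] $\phi^f_t$ has a non-hyperbolic closed orbit \cite[theorem 1.1]{Mi}.
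\item[(b)] $M=T^2$, $\bar f=0$ and $\mu(f)<1$
{\rm(\cite[appendix A]{Mi}; see also \cite{DMP})}.
\item[(c)] $M$ has genus at least two and $\mu(f)<1$. In this case $f\in\m P$
\cite[proposition 5.4]{BP}.
\end{itemize}
\end{thm}

\begin{lem}\label{L-simple}
Let $\gamma$ be a prime hyperbolic closed $f$-geodesic. Some point of $M$ is
visited by $\gamma$ exactly once per period. If $z$ is an $f$-geodesic homoclinic
to $\gamma$, some point of $M\setminus\gamma$ is visited by $z$ exactly once.
\end{lem}

\begin{proof}
Put $z=\gamma$ in the first case, and suppose that the conclusion fails. Then for
every $t$ there are $w\in\{z,\gamma\}$ and $t'$ with $z(t)=w(t')$ and
$\dot z(t)\neq\dot w(t')$. Such a pair $(t,t')$ is isolated if the intersection is
transversal. It is also isolated if $\dot z(t)=-\dot w(t')$ and $f(z(t))\ne0$,
because then the two curvature vectors are different. So, for all but countably
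many $t$, we have $\dot z(t)=-\dot w(t')$ and $f(z(t))=0$. Thus $f\circ z\equiv0$,
and the reversed curve of $z$ is an $f$-geodesic which coincides with $z$ or
with $\gamma$ up to a time shift. An identity $z(t)=z(t_0-t)$ is impossible, since
it gives $\dot z(t_0/2)=0$. And a homoclinic $z$ is not periodic, so it is not the
reverse of $\gamma$.
\end{proof}

Near such a point, $z\cup\gamma$ consists of a single embedded arc, which we call a
{\it simple arc}. The {\it Fermi coordinates} along $z$ are
$(x,y)\mapsto\exp_{z(x)}(y\ i\cdot\dot z(x))$.

Let $\m Q$ be the set of functions $f$ that are {\it not} in the $C^\infty$-closure
of $\m P\cap\m F_{\bar f}$.

\begin{prop}\label{P-Q}
Let $f\in\m Q$. Then all closed orbits of $\phi_t^f$ are hyperbolic, none of them has
a homoclinic orbit, and $f$ is a $C^\infty$-limit of admissible functions in
$\m F_{\bar f}$.
\end{prop}

\begin{proof}
The first claim is theorem \ref{known}(a).

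For the second we argue as Donnay \cite{Do} did for geodesic flows. Let $z$ be
homoclinic to $\gamma$. It is not transversal, so along $z$ the equation
\eqref{jacobi} has a solution $y_0\not\equiv0$ that tends to zero at both ends. Take a
bump function $\rho\geq0$, $\rho\not\equiv 0$, on a simple arc of $z$. Take
$k\in\m F_0$ equal to $-\rho(x)y$ near this arc and to zero near the rest of
$z\cup\gamma$. For $f+\epsilon k$, the curve $z$ is still homoclinic to $\gamma$, and
$\KM$ becomes $\KM+\epsilon\rho$. Let $y_\epsilon$ be the solution of the new
equation that equals $y_0$ before the arc. After the arc,
\[
 y_0\dot y_\epsilon-\dot y_0y_\epsilon=-\epsilon\int\rho\,y_0y_\epsilon\,dt ,
\]
which is not zero for small $\epsilon\neq0$. So $z$ becomes transversal, which
contradicts $f\in\m Q$.

For the third claim, suppose that $f$ is not admissible. Then $M\ne S^2$ and
$\mu(f)\leq1$. On the torus, large discs show that this forces $\bar f=0$. So
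$\mu(f)=1$ by theorem \ref{known}(b),(c), and lemma \ref{L-crit} applies.
\end{proof}

\section{A monotone family of action functionals}\label{S3}

In this section $f$ is admissible. If $M=S^2$ and $\bar f=0$, we fix a smooth
function $\nu\not\equiv0$ with $0\le\nu\le1$. In all other cases we put $\nu=0$.
Let $0<\epsilon\leq1$.

\subsection{The functionals}
Let $\Lambda$ be the Hilbert manifold of contractible $H^1$-loops
$\zeta:\R/\Z\to M$, with its usual complete metric. Let $\LL$ be the set of pairs
$(\zeta,\Phi)\in\Lambda\times\R$ such that $\Phi$ is the integral of
$(f+\epsilon\nu)\Omega_0$ over some disc bounded by $\zeta$. This is a covering of
$\Lambda$, and it equals $\Lambda$ if $M\ne S^2$. We denote its points by $\zeta$ and
regard $\Phi$ as a smooth function on $\LL$. The circle $S^1$ acts isometrically on
$\LL$ by time shift. The constant loops form copies of $M$, and we identify $M$
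with the copy on which $\Phi=0$. We put $\ell(\zeta)=\|\dot\zeta\|_{L^2}$, which is
the length of $\zeta$ if its speed is constant.

Let $\kappa_0=\|f\|_{C^0}+2$. Fix $\ell_0>0$ such that $4\ell_0\kappa_0<1$ and every
closed immersed curve of length at most $2\ell_0$ has total absolute curvature at
least $1$. Fix a smooth convex function $\vartheta$ with
$\vartheta(t)=t^2/(4\ell_0)$ on $[0,\ell_0]$ and $\vartheta'=1$ on $[2\ell_0,\infty)$.

Let $\beta$ be a 1-form on $M$, with $d\beta=h\,\Omega_0$. Let $\psi_1,\psi_2$ be
smooth functions on $\R$ that vanish on a neighborhood of $(-\infty,0]$, with
$0\le\psi_1',\psi_2'\leq1$ and $\psi_2(t)\to\infty$ as $t\to\infty$. We define
\begin{equation}\label{Fs}
 B(\zeta)=\ell(\zeta)-\int_\zeta\beta,\qquad G=\psi_1(B)+\psi_2(\ell),\qquad
 F_s=\vartheta(\ell)-\Phi+sG ,
\end{equation}
for $0\leq s\leq s_0$, where $s_0\le1$ and $s_0\|h\|_{C^0}\leq1$. The functions $G\geq0$
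and $F_s$ are smooth and $S^1$-invariant. The sublevels $\LL^b_s=\{F_s<b\}$ decrease
when $s$ increases.

\begin{lem}\label{L-basic}
\begin{itemize}
\item[(a)] On each set $\{G\leq K\}$, the differential $dG$ is bounded and $F_s$
satisfies the Palais--Smale condition.
\item[(b)] Each copy of $M$ is a non-degenerate critical manifold of index $0$.
\item[(c)] A non-constant critical point $\zeta$ of $F_s$ has $\ell(\zeta)>2\ell_0$. It
is a closed $f'$-geodesic, parametrized with constant speed, where
\begin{equation}\label{fprime}
 f'=\frac{f+\epsilon\nu+\sigma h}{1+\sigma+\tau},\qquad
 \sigma=s\,\psi_1'(B(\zeta)),\qquad\tau=s\,\psi_2'(\ell(\zeta)).
\end{equation}
\item[(d)] Suppose also that this $f'$-geodesic is hyperbolic, and that $\psi_1$ and
$\psi_2$ are affine near $B(\zeta)$ and $\ell(\zeta)$ respectively. Then
$S^1\cdot\zeta$ is a non-degenerate critical circle of Morse index $\ind\zeta$.
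\end{itemize}
\end{lem}

\begin{proof}
(a) On $\{G\leq K\}$ the function $\ell$ is bounded, hence so is $dG$. Along a
Palais--Smale sequence $\zeta_j$ in this set, $\Phi$ is bounded too, so it is enough
to find a subsequence that converges in $\Lambda$. This is clear if
$\liminf\ell(\zeta_j)=0$. Otherwise $dF_s(\zeta_j)$ is a multiple of $d(\ell^2)$, with
coefficient bounded away from zero, plus magnetic terms whose value on a vector
field $\xi$ is $O(\|\xi\|_{C^0})$. A subsequence converges weakly and uniformly to a
loop $\zeta$. Evaluating $dF_s(\zeta_j)$ on $\zeta_j-\zeta$ in a chart gives strong
convergence, as for the energy functional.

(b) At the constant loop $q$, the Hessian is
\[
 \frac1{2\ell_0}\int_0^1|\dot\xi|^2dt-(f+\epsilon\nu)(q)\int_0^1 g(i\cdot\xi,\dot\xi)\,dt .
\]
By Wirtinger's inequality it is positive on non-constant fields.

(c) By the first variation formula, $\zeta$ has constant speed and geodesic
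curvature $(f+\epsilon\nu+\sigma h)/(\vartheta'(\ell)+\sigma+\tau)$. If $\ell\le2\ell_0$,
then $\vartheta'(\ell)\geq\ell/(4\ell_0)$. The total absolute curvature is then at most
$4\ell_0\kappa_0<1$, which is impossible.

(d) Near $\zeta$ we have $F_s=(1+\sigma+\tau)(\ell-\Phi')+\text{const}$, where $\Phi'$
is the flux of $f'\Omega_0$. Parametrize $\zeta$ by arc length. The Hessian of
$\ell-\Phi'$ on the field $x\,\dot\zeta+y\ i\cdot\dot\zeta$ is
$Q(y)+\int(\dot x-f'y-e)^2dt$, where $e$ is the mean value of $\dot x-f'y$. Its
index is that of $Q$, and its kernel is spanned by $\dot\zeta$.
\end{proof}

\subsection{Lowering the action at a bounded cost}
We concatenate paths giving each of them a time proportional to its value of
$\ell$. This operation $*$ is continuous and associative, constant paths are
neutral for it, and $\ell$ is additive (see \cite[section 2]{GH}). On $\LL$ we also
add the fluxes, so that $A=\ell-\Phi$ is additive.

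\begin{lem}\label{L-insert}
There are a constant $C_0$, independent of $\epsilon$, and a continuous family of
loops $\omega_t(q)\in\LL$ based at $q$, for $(t,q)\in[0,1]\times M$, such that
$\omega_0(q)=q\in M$ and
\[
 \ell(\omega_t(q))\leq C_0,\qquad A(\omega_t(q))\leq C_0,\qquad A(\omega_1(q))\leq-1 .
\]
\end{lem}

\begin{proof}
There is a path $\zeta_t\in\LL$, $0\le t\le1$, of loops based at a point $p$, with
$\zeta_0=p\in M$ and $A(\zeta_1)<0$. If $M\neq S^2$, this follows from $\mu(f)>1$. If
$M=S^2$, the total flux is not zero, and we sweep out the sphere once with the
appropriate orientation. In that case $\zeta_1$ is a constant loop, and the
underlying path in $\Lambda$ does not depend on $\epsilon$. Extend the path to all
$t\geq0$ by $\zeta_{t+1}=\zeta_1*\zeta_t$. Then $A(\zeta_t)$ is bounded above uniformly
in $\epsilon$, and it tends to $-\infty$.

Cover $M$ by the interiors of closed discs $D_1,\dots,D_k$. Choose smooth paths
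$\alpha_j(q)$ from $q$ to $p$, depending smoothly on $q\in D_j$. For $0\le t\leq1$, let
$\omega^j_t(q)$ follow $\alpha_j(q)$ up to time $t$ and come back, with zero flux. For
$t\geq1$, let $\omega_t^j(q)=\alpha_j(q)*\zeta_{t-1}*\alpha_j(q)^{-1}$, with the flux of
$\zeta_{t-1}$. Take continuous functions $\rho_j\geq0$, supported in the interior of
$D_j$, with $\max_j\rho_j\equiv1$, and put
\[
 \omega_t(q)=\omega^1_{Nt\rho_1(q)}(q)*\cdots*\omega^k_{Nt\rho_k(q)}(q),
\]
omitting the factors with $q\notin D_j$. The action of each factor is bounded
above independently of $N$ and $\epsilon$. For $t=1$, one of the factors has
parameter $N$. So $A(\omega_1(q))\leq-1$ if $N=N(\epsilon)$ is large. On the sphere,
$\ell(\omega_t(q))$ is bounded independently of $N$, because $\ell(\zeta_1)=0$. On the
other surfaces nothing depends on $\epsilon$.
\end{proof}

From now on we also require $s_0(2+\|\beta\|_{C^0})C_0\leq\frac12$, and we put
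$D=C_0+1$. Consider the homotopy $H_t(\zeta)=\zeta*\omega_t(\zeta(0))$, which starts
at the identity of $\LL$. Since $\vartheta,\psi_1,\psi_2$ are 1-Lipschitz,
\begin{equation}\label{push}
 F_s\circ H_t<F_s+D,\qquad F_s\circ H_1\leq F_s-\tfrac12 .
\end{equation}
Running this homotopy many times in succession, we obtain:

\begin{cor}\label{C-depth}
For $a<b$, the inclusion $(\LL_s^b,\LL^a_s)\to(\LL_s^{b+D},\LL_s^{a+D})$ induces the
zero map in singular homology.
\end{cor}

Note that $D$ and the conditions on $s_0$ do not depend on $\epsilon,\psi_1,\psi_2$.

\subsection{Minimax values}
Let $\HH_*$ be a homology theory on pairs of $S^1$-spaces. By this we mean that it is
invariant under equivariant homotopies, has long exact sequences, satisfies
excision for open invariant sets, and commutes with increasing unions of open
invariant sets.

Let $\Gamma$ be a copy of $M$ or a non-degenerate critical circle of $F_s$, at level
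$a$. By the equivariant Morse lemma (see \cite{Kl,Hi}), $\Gamma$ has arbitrarily small
invariant neighborhoods $N=\{|v^+|<R,\ |v^-|<R\}$ on which
$F_s=a+|v^+|^2-|v^-|^2$. Let $N^-=\{v^+=0\}$. The {\it local homology} of $\Gamma$ is
\[
 \HH^{loc}_*(\Gamma)=\HH_*(N^-,N^-\setminus\Gamma)\cong\HH_*(\LL_s^a\cup N,\LL^a_s).
\]
A critical point is {\it $k$-inessential} if it lies on such a manifold $\Gamma$ with
$\HH^{loc}_k(\Gamma)=0$. All other critical points, including the degenerate ones,
are {\it $k$-essential}.

\begin{lem}\label{L-def}
Suppose that all critical points of $F_s$ in $\{F_s=b,\ G\leq K\}$ are
$k$-inessential. Let $Y_\eta=\LL^b_s\cup\{F_s<b+\eta,\ G<K\}$. Given $\eta_0>0$, the map
$\HH_k(Y_\eta,\LL_s^b)\to\HH_k(\LL_s^{b+\eta_0},\LL_s^b)$ vanishes for all small $\eta>0$.
\end{lem}

\begin{proof}
These critical points form a compact set $Z$, which is a finite union of
non-degenerate critical manifolds. Let $N\subset\LL_s^{b+\eta_0}$ be a disjoint union of
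neighborhoods of them as above, so that $\HH_k(\LL^b_s\cup N,\LL^b_s)=0$. Choose
$\varrho>0$ such that $N$ contains the $2\varrho$-neighborhood of $Z$, and let $N'$
be the open $\varrho$-neighborhood of $Z$. By lemma \ref{L-basic}(a), there is
$\eta_1\in(0,1)$ such that $\|dF_s\|\geq\eta_1$ on
$\{|F_s-b|\leq\eta_1,\ G\leq K+\eta_1\}\setminus N'$.

Follow the equivariant flow of $-\nabla F_s/\sqrt{1+\|\nabla F_s\|^2}$ for a time
$t_0\leq\varrho$, so short that trajectories starting in $\{G<K\}$ stay in
$\{G<K+\eta_1\}$. Let $\eta<\min\{\eta_0,\eta_1,t_0\eta_1^2/2\}$. A trajectory from
$Y_\eta$ that meets $N'$ ends in $N$, and one that avoids $N'$ ends in $\LL_s^b$. So
our map factors through $\HH_k(\LL^b_s\cup N,\LL^b_s)$.
\end{proof}

Now suppose that $G=0$ near $\Gamma$, so that $\Gamma$, $a$ and $N$ do not depend on $s$.
Let $0\neq e\in\HH_k^{loc}(\Gamma)$. Its images $e_s\in\HH_k(\LL^a_s\cup\Gamma,\LL^a_s)$
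correspond to each other under the inclusions. We define
\begin{align*}
 b^+(s)&=\inf\{b>a;\ e_s\text{ maps to }0\text{ in }\HH_k(\LL^b_s,\LL^a_s)\},\\
 b^-(s)&=\inf\{b<a;\ e_s\text{ comes from }\HH_k(\LL^a_s\cup\Gamma,\LL_s^b)\}.
\end{align*}
The values $b^+=+\infty$ and $b^-=-\infty$ are allowed.

\begin{prop}\label{P-minimax}
The functions $b^\pm$ are non-decreasing, and $b^-<a<b^+$. If $b^\pm$ is finite near
$s\in(0,s_0)$ and differentiable at $s$, then $F_s$ has a $(k\pm1)$-essential critical
point with $G\leq(b^\pm)'(s)+1$.
\end{prop}

\begin{proof}
Monotonicity follows from $\LL^b_{s'}\subset\LL^b_s$ for $s'>s$. The boundary of $e_s$
in $\HH_{k-1}(\LL^a_s)$ comes from some $\LL^b_s$ with $b<a$, so $b^-(s)<a$. For small
$\eta$, the set $P=\{v^-=0\}\cap\LL_s^{a+\eta}$ is closed in $\LL_s^{a+\eta}$ and disjoint
from $\LL^a_s$. Excision and the projection $N\to N^-$ give a map
\[
 \HH_k(\LL_s^{a+\eta},\LL^a_s)\to\HH_k(\LL_s^{a+\eta},\LL_s^{a+\eta}\setminus P)
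 \to\HH_k^{loc}(\Gamma)
\]
that sends the image of $e_s$ to $e$. So $b^+(s)>a$.

Let $b=b^\pm(s)$ and $K=(b^\pm)'(s)+1$, and suppose that the last claim fails. For
small $t>0$ and $\eta=Kt$, we have $b^\pm(s+t)<b+\eta$. Moreover
\[
 \LL_{s+t}^{b+\eta}\subset Y_\eta ,
\]
because $F_s\geq b$ and $F_s+tG<b+Kt$ imply $G<K$. Fix $0<\eta_0<|b-a|$, and take $t$ so
small that lemma \ref{L-def} applies in degree $k\pm1$.

Consider $b^+$. The class $e_s$ dies in $\HH_k(Y_\eta,\LL^a_s)$. So its image in
$\HH_k(\LL_s^b,\LL_s^a)$ is the boundary of an element of $\HH_{k+1}(Y_\eta,\LL^b_s)$. This
boundary map factors through $\HH_{k+1}(\LL_s^{b+\eta_0},\LL_s^b)$, hence it vanishes.
Since $\LL^b_s=\bigcup_{b'<b}\LL^{b'}_s$, the class $e_s$ dies at some level $b'<b$. This
contradicts the definition of $b$.

Consider $b^-$. The class $e_s$ comes from $\HH_k(\LL^a_s\cup\Gamma,Y_\eta)$. So it comes
from an element of $\HH_k(\LL^a_s\cup\Gamma,\LL_s^{b+\eta_0})$ whose boundary in
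$\HH_{k-1}(\LL_s^{b+\eta_0},\LL_s^b)$ is zero. Thus it comes from
$\HH_k(\LL^a_s\cup\Gamma,\LL_s^b)$, and then from some level $b'<b$. This is again a
contradiction.
\end{proof}

\section{A closed orbit of index three}\label{S4}

The aim of this section is the following result.

\begin{prop}\label{P-three}
Let $f$ be admissible. There are $s_0>0$ and an integrable function $L$ on $(0,s_0)$
such that, for almost every $s$, there is a contractible closed
$\frac{f}{1+s}$-geodesic of length at most $L(s)$ which is either non-hyperbolic, or
prime and of index $3$.
\end{prop}

We need a homology theory that does not see the third iterates of orbits of index
one. In this section the coefficients are in $\mathbb F_3$. For an $S^1$-space $Y$, let
$Y^{fix}$ be the fixed set of the subgroup $\Z_3$, and let
$H^{S^1}_*(Y)=H_*(Y\times_{S^1}ES^1)$. With $B\Z_3=ES^1/\Z_3$, there is a natural map
\[
 \jmath:Y^{fix}\times B\Z_3\to Y\times_{S^1}ES^1 .
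\]
Fix a singular cycle $\mathbf z$ that generates $H_2(B\Z_3)$. The generator $u$ of
$H^2(BS^1)$ is non-zero on $\mathbf z$. The formula $\Theta(c)=\jmath_*(c\times\mathbf z)$
defines a natural chain map of degree two, also for pairs. Let $\m K_*$ be the
homology of its mapping cone. For a pair $\mathbf Y$ we have a natural long exact
sequence, which contains
\begin{equation}\label{cone}
 H_1(\mathbf Y^{fix})\xrightarrow{\Theta}H_3^{S^1}(\mathbf Y)\to\m K_3(\mathbf Y)\to
 H_0(\mathbf Y^{fix})\xrightarrow{\Theta}H^{S^1}_2(\mathbf Y)\to\m K_2(\mathbf Y).
\end{equation}
By the five lemma, $\m K_*$ is a homology theory in the sense of section \ref{S3}.
There are natural maps $H_*\to H^{S^1}_*\to\m K_*$.

\begin{lem}\label{L-local}
For a copy of $M$ we have $\m K^{loc}_3(M)=0$, and $[M]$ is non-zero in
$\m K_2^{loc}(M)$. For a critical circle $\Gamma$ as in lemma \ref{L-basic}(d) we have
$\m K_3^{loc}(\Gamma)=0$, unless the orbit is prime and of index $3$.
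\end{lem}

\begin{proof}
By \eqref{cone}, $\m K_3$ vanishes if $\Theta$ is onto $H_3^{S^1}$ and injective on $H_0$.
The action on $M$ is trivial, so $H^{S^1}_*(M)=H_*(M)\otimes H_*(BS^1)$, and $\Theta$ is an
isomorphism onto $H_*(M)\otimes H_2(BS^1)$. This proves the first sentence.

Let $\Gamma=S^1\cdot\gamma^m$, with $\gamma$ prime of index $j$. Then
$\Gamma\times_{S^1}ES^1=B\Z_m$, and $N^-$ has rank $mj$ by \eqref{bott}. For
$\mathbf Y=(N^-,N^-\setminus\Gamma)$, the Thom isomorphism gives
$H^{S^1}_k(\mathbf Y)=H_{k-mj}(B\Z_m)$, with coefficients twisted by the orientation.

Suppose that $3\nmid m$. There are no fixed points, and $H_k^{S^1}(\mathbf Y)=0$ for
$k\neq mj$. So $\m K_3^{loc}(\Gamma)=0$ unless $m=1$ and $j=3$.

Suppose that $3\mid m$ and $j\geq1$. The fixed subbundle of $N^-$ has rank
$\ind\gamma^{m/3}=mj/3\geq1$, so $H_0(\mathbf Y^{fix})=0$. Also $H_3^{S^1}(\mathbf Y)=0$,
unless $m=3$ and $j=1$. In that case the fibre of $N^-$ is $\R\oplus\mathbb C$, where
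$\Z_3$ fixes $\R$ and rotates $\mathbb C$. The pull-back of the Thom class by $\jmath$ is
the product of the Thom class of $\R$ and the Euler class of $\mathbb C$, and the latter
restricts to $\pm u$ on $B\Z_3$. So the Thom class is non-zero on $\Theta[\R]$, and
$\Theta$ is onto $H_3^{S^1}(\mathbf Y)=\mathbb F_3$.

Suppose that $3\mid m$ and $j=0$. Then $\mathbf Y=\mathbf Y^{fix}=\Gamma$. The groups
$H^2(B\Z_m)$ and $H^3(B\Z_m)$ are generated by $u$ and $t\cup u$, where
$t\in H^1(B\Z_m)$ is non-zero on $[\Gamma]$. These two classes are non-zero on
$\Theta[\text{point}]$ and $\Theta[\Gamma]$ respectively. So both maps $\Theta$ in
\eqref{cone} are isomorphisms.
\end{proof}

\subsection{Proof of proposition \ref{P-three}}
In \eqref{Fs} take $\epsilon=1/n$, $\beta=0$, $\psi_1=0$, and $\psi_2$ with $\psi_2'=1$ on
$[2\ell_0,\infty)$. Then $\ell\leq G+2\ell_0$, and the non-constant critical points of
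$F_s$ are $\frac{f+\nu/n}{1+s}$-geodesics.

Apply proposition \ref{P-minimax} to $\m K_*$, with $\Gamma=M$, $a=0$ and $e=[M]$. By
\eqref{push}, the class $[M]$ vanishes in $H_2(\LL_s^D,\LL^0_s)$, hence also in
$\m K_2(\LL_s^D,\LL^0_s)$. So $0<b^+\leq D$, and the function $L_n=(b^+)'+1+2\ell_0$ has
integral at most $D+1+2\ell_0$. For almost every $s$ we obtain a $3$-essential critical
point $z_n$ with $\ell(z_n)\leq L_n(s)$. By lemma \ref{L-local} it is non-constant, and it
is either non-hyperbolic, or prime and of index $3$.

By Fatou's lemma, $L=\liminf L_n$ is integrable. For almost every $s$, a subsequence
of $z_n$ converges to a contractible closed $\frac f{1+s}$-geodesic $z$ of length at
most $L(s)$. Suppose that $z$ is hyperbolic. Then, for large $n$ in the subsequence,
$z_n$ is its continuation. So $z_n$ is hyperbolic, with the same multiplicity and
index as $z$. Hence $z$ is prime and of index $3$. \qed

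\section{Homoclinic orbits to a closed orbit of index three}\label{S5}

Let $\gamma$ be a prime hyperbolic closed $f$-geodesic of length $T$. We denote by
$r:SM\to\R$ the distance to the orbit $(\gamma,\dot\gamma)$ in the Sasaki metric. For a
unit speed curve $z$ we write $\int_zr^2=\int r(z,\dot z)^2dt$, taken over one period
if $z$ is closed. Given $h\in\m F_0$, we put
\[
 f_s=\frac{f+sh}{1+s}.
\]

\begin{prop}\label{P-homo}
Suppose that $f$ is admissible and that $\gamma$ is contractible and of index $3$.
There are $h\in\m F_0$, $s_0>0$ and an integrable function $L$ on $(0,s_0)$ such that:
\begin{itemize}
\item[(a)] $\gamma$ is a hyperbolic closed $f_s$-geodesic for all $s\in[0,s_0]$;
\item[(b)] for almost every $s$ there is an $f_s$-geodesic $z$, with
$\int_zr^2\leq L(s)$, which is either closed and non-hyperbolic, or homoclinic to
$\gamma$.
\end{itemize}
\end{prop}

The function $h$ comes from the next lemma. It provides a substitute for a
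calibration of $\gamma$, valid whatever the self-intersections of $\gamma$ are.

\begin{lem}\label{L-calib}
There is a 1-form $\beta$, with $d\beta=h\Omega_0$, such that $h=f$ along $\gamma$ and
$\int_\gamma\beta=T$, and there are $c_1,s_0>0$ and a smooth family of functions
$u_s\in C^\infty(SM)$ such that
\begin{equation}\label{calib}
 1-\beta(v)+X^{f_s}u_s\geq c_1r^2\qquad\text{on }SM,\quad 0\leq s\leq s_0 .
\end{equation}
\end{lem}

\begin{proof}
{\it The form $\beta$.} Since $\gamma$ has zero area, there are functions $h_0\in\m F_0$
that equal $f$ near $\gamma$ and are arbitrarily small in $L^3$. By Hodge theory,
$h_0\Omega_0$ has a smooth primitive that is small in $W^{1,3}\subset C^0$. So we can
fix $\beta_0$ with $\|\beta_0\|_{C^0}\leq\frac12$ and $d\beta_0=f\Omega_0$ near $\gamma$. Put
$\lambda=T-\int_\gamma\beta_0>0$.

The Fermi coordinates along $\gamma$ immerse a thin annulus in $M$. We identify a
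neighborhood of the orbit in $SM$ with an open set in the unit tangent bundle of
this annulus. The metric is $E^2dx^2+dy^2$, with $E=1-f(\gamma(x))\,y+O(y^2)$. So
$d(E\,dx-\beta_0)$ vanishes on $\{y=0\}$, and $E\,dx-\beta_0$ differs by $O(y^2)$ from a
closed form of period $\lambda$. Take a smooth $\rho(x)\geq0$, supported inside a simple
arc of $\gamma$, with $\int\rho\,dx=1$. Then
\[
 E\,dx-\beta_0=\lambda\rho(x)\,dx+du+O(y^2)
\]
for a function $u$ on the annulus, which we normalize by $\int_0^Tu(x,0)\,dx=0$.

Let $\chi\geq0$ be a smooth even function, supported in $[-1,1]$ and non-increasing on
$[0,1]$, with $\chi(0)=1$ and $1-\chi(t)\geq\min\{1,t^2\}$. Since the arc is simple,
$\beta_\delta=\lambda\rho(x)\chi(y/\delta)\,dx$ defines a 1-form on $M$ for small $\delta$. We
take $\beta=\beta_0+\beta_\delta$, with $\delta$ to be chosen. Then $\int_\gamma\beta=T$, and
$h=f$ along $\gamma$ because $\chi'(0)=0$.

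Let $w=1-\beta(v)$. Near the orbit we have $E\,dx(v)=1+O(r^2)$, and therefore
\begin{equation}\label{w}
 w=X^{f_s}u+p_\delta+O(r^2),\qquad
 p_\delta=\lambda\rho(x)\big(1-\chi(y/\delta)\big)\,dx(v)\geq0 .
\end{equation}
Here $X^{f_s}u=du(v)$, and the error term does not depend on $\delta$ or $s$.

{\it Averaging.} Write $\langle q\rangle_s=\frac1T\int_0^Tq\circ\phi_t^{f_s}dt$. Let
$\xi=\xi_0(r/r_0)$, where $\xi_0$ is a fixed cut-off function equal to $1$ on $[0,1]$ and
to $0$ on $[2,\infty)$, and $r_0$ is small. For small $s$, define
\[
 u_s=\frac1T\int_0^T(T-t)\,w\circ\phi^{f_s}_t\,dt-\xi\,\langle u\rangle_s .
\]
The left side of \eqref{calib} is then
$W_s=\langle w\rangle_s-X^{f_s}(\xi\langle u\rangle_s)$.

We first estimate $W_0$, with constants $c,C>0$ that do not depend on $r_0$ or $\delta$.
The functions $\langle u\rangle_0$ and $X^f\langle u\rangle_0$ vanish on the orbit, and
$|X^fr|\leq Cr$. Hence $|X^f(\xi\langle u\rangle_0)|\leq Cr_0$, and
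\begin{equation}\label{far}
 W_0\geq\tfrac12-\langle\beta_\delta^+\rangle_0-Cr_0\qquad\text{on }SM,
\end{equation}
where $\beta_\delta^+=\max\{\beta_\delta(v),0\}$.

Consider an orbit segment of duration $T$ that starts at a small distance $r$ from
the orbit. Along it, $|y|+|\dot y|$ is comparable with $r$, and $|\ddot y|\leq Cr$. There is a
time interval of length at least $c$ on which $\rho(x)\dot x\geq c$. By the preceding bounds,
it has a subinterval of definite length on which $|y|$ is at least a fixed multiple of
$r$. Thus, decreasing $c$, \eqref{w} gives
\begin{equation}\label{near}
 W_0\geq\langle p_\delta\rangle_0-Cr^2\geq c\min\{1,r^2/\delta^2\}-Cr^2
 \qquad\text{on }\{r\leq r_0\}.
\end{equation}

Fix $r_0$ with $Cr_0\leq\frac18$ and $(C+1)r_0^2\leq c$. For $\delta\leq r_0$, \eqref{near} gives
$W_0\geq r^2$ on $\{r\leq r_0\}$. An $f$-geodesic other than $\gamma$ that meets the simple arc
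with $\dot x>0$ does so transversally, hence at isolated times. So, as $\delta$ decreases to
$0$, the continuous functions $\langle\beta^+_\delta\rangle_0$ decrease to $0$ on
$\{r\geq r_0\}$. By Dini's theorem we can fix $\delta\le r_0$ such that they are at most
$\frac18$ there. Then \eqref{far} gives $W_0\geq\frac14$ on $\{r\geq r_0\}$. Hence
$W_0\geq2c_1r^2$ on $SM$, for some $c_1>0$.

Finally, $\gamma$ is an $f_s$-geodesic for every $s$. By \eqref{w}, $W_s$ and $dW_s$ vanish on
the orbit. Since $W_s$ is smooth in $s$, we get $W_s-W_0=O(s\,r^2)$, and \eqref{calib}
follows for small $s_0$.
\end{proof}

We also need a second homology theory. For a pair $\mathbf Y$ of $S^1$-spaces, put
$\m E_*(\mathbf Y)=H_*(\mathbf Y\times_{S^1}S^3;\mathbb Q)$, using the Hopf action on $S^3$.

\begin{lem}\label{L-E}
\begin{itemize}
\item[(a)] For $a<b$, the map
$\m E_*(\LL^b_s,\LL^a_s)\to\m E_*(\LL_s^{b+2D},\LL_s^{a+2D})$ is zero.
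\item[(b)] For a copy of $M$, $\m E^{loc}_k(M)=0$ if $k>4$.
\item[(c)] For a non-degenerate critical circle $\Gamma$ of index $j$,
$\m E_k^{loc}(\Gamma)=0$ if $k\notin\{j,j+3\}$. If the multiplicity is odd, then
$\m E^{loc}_j(\Gamma)\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
The pair $\mathbf Y\times_{S^1}S^3$ is a bundle over $S^2$ with fibre $\mathbf Y$. Its Wang
sequence $H_k(\mathbf Y)\to\m E_k(\mathbf Y)\to H_{k-2}(\mathbf Y)$ is exact and natural. By
corollary \ref{C-depth}, after raising the levels by $D$ every class comes from $H_k$.
After raising them by $D$ again, it dies. This proves (a). Part (b) holds because
$M\times_{S^1}S^3=M\times S^2$. For (c), apply the Thom isomorphism over the lens space
$\Gamma\times_{S^1}S^3=S^3/\Z_m$, where $m$ is the multiplicity. Its rational homology,
twisted or not, vanishes outside the degrees $0$ and $3$. If $m$ is odd, every vector
bundle over it is orientable.
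\end{proof}

\subsection{Proof of proposition \ref{P-homo}}
Take $\beta$ and $h$ from lemma \ref{L-calib}, with $s_0$ as small as section \ref{S3}
requires. Choose the function $\nu$ of that section to vanish near $\gamma$. By
hyperbolicity, after reducing $s_0$, there is $r_1>0$ such that $\nu=0$ on $\{r\leq r_1\}$
and the following holds. For $\sigma,\tau\in[0,s_0]$, the flow of
$(f+\sigma h)/(1+\sigma+\tau)$ has exactly one closed orbit in $\{r\leq r_1\}$, this orbit
is hyperbolic, and its period $T(\sigma,\tau)$ is smooth. For $\tau=0$ the orbit is
$\gamma$. This gives (a), and also $|T(\sigma,\tau)-T|\leq C\tau$. Here and below, $C$
denotes constants independent of $s$ and $n$.

{\it Step 1: the functionals.} There is $\delta_1>0$ such that $c_1\int_zr^2\geq8\delta_1$
for every closed curve $z$ with curvature bounded by $\kappa_0$ that has a point where
$r\geq r_1$. Choose $\psi_1$ with $\psi_1'=1$ on $[\delta_1,\infty)$. Let
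$\omega:\R/\Z\to[0,1]$ be a smooth non-zero function that vanishes on
$[-\frac14,\frac14]$. For a large odd integer $n$, take $\epsilon=1/n$, and define
$\psi_2=0$ on $(-\infty,nT]$ and
\[
 \psi_2'(t)=\frac{\omega(t/T)}{n\,t}\qquad\text{for }t\geq nT .
\]
Then $\psi_2(t)\to\infty$, $t\,\psi_2'(t)\leq1/n$, and $\psi_2'$ vanishes within distance
$T/4$ of $T\Z$.

Since $B(\gamma^m)=0$, the function $G$ is constant near each lift of $\gamma^m$ to $\LL$,
and it is zero if $m\leq n$. By lemma \ref{L-basic}(d) and \eqref{bott}, these lifts form
non-degenerate critical circles of index $3m$.

{\it Step 2: the other critical points.} Let $z$ be a non-constant critical point of
$F_s$ that is not an iterate of $\gamma$, and let $f',\sigma,\tau$ be as in
\eqref{fprime}. We have $\tau\,\ell(z)\leq1/n$.

We claim that $r\geq r_1$ somewhere on $z$. Otherwise $\ell(z)=m\,T(\sigma,\tau)$ for some
$m$, and
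\[
 |\ell(z)-mT|\leq Cm\tau\leq C/n<T/4 .
\]
This forces $\tau=0$, so $z=\gamma^m$, and the claim follows.

Next, $|f'-f_\sigma|\leq C\tau+\nu/n\leq C\tau+Cr^2/n$, and the derivative of $u_\sigma$ along
$z$ is $X^{f_\sigma}u_\sigma+(f'-f_\sigma)Vu_\sigma$. Integrating \eqref{calib} along $z$, we
get for large $n$
\[
 B(z)\geq\frac{c_1}2\int_zr^2-\frac Cn\geq\frac{c_1}4\int_zr^2\geq2\delta_1 .
\]
Hence $\psi_1$ is affine near $B(z)$. Since $B\leq G+\delta_1$, we obtain
\begin{equation}\label{bound}
 \sigma=s,\qquad\int_zr^2\leq\frac4{c_1}\big(G(z)+\delta_1\big).
\end{equation}

{\it Step 3: the minimax.} Let $\Gamma$ be the critical circle of a lift of $\gamma^n$, and
let $a$ be its level. Since $n$ is odd, there is $0\neq e\in\m E^{loc}_{3n}(\Gamma)$. Consider
the corresponding functions $b^\pm$.

Suppose that $b^-(s)<a-2D$. For every $\eta>0$, the image of $e_s$ in
$\m E_{3n}(\LL_s^{a+\eta},\LL_s^{a})$ then comes from
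$\m E_{3n}(\LL_s^{a+\eta},\LL_s^{a-2D})$. So $b^+(s)\leq a+2D$, by lemma \ref{L-E}(a). As
$b^-$ is monotone, $[0,s_0]$ splits into two intervals, one of which may be empty. On the
first $a<b^+\leq a+2D$, and on the second $a-2D\leq b^-<a$. Put $K_n=(b^+)'+1$ on the first
and $K_n=(b^-)'+1$ on the second. Then
\[
 \int_0^{s_0}K_n(s)\,ds\leq4D+1 .
\]
By proposition \ref{P-minimax}, for almost every $s$ there is a critical point $z_n$ of
$F_s$, with $G(z_n)\leq K_n(s)$, which is essential in degree $3n+1$ or $3n-1$. By lemma
\ref{L-E}(b), it is not constant. By lemma \ref{L-E}(c), the local homology of the iterates
of $\gamma$ lies in degrees divisible by $3$, so $z_n$ is not one of them. Thus step 2
applies to $z_n$.

{\it Step 4: the limit.} By Fatou's lemma, $L=\frac4{c_1}(\liminf K_n+\delta_1)$ is
integrable. Fix $s$ such that $L(s)<\infty$ and all the $z_n$ exist, and pass to a
subsequence that realizes the lower limit. Parametrize $z_n$ by arc length, with
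$r\geq r_1$ at time $0$. By \eqref{bound}, and since $\tau\to0$, the corresponding functions
$f'$ converge to $f_s$ in $C^\infty$. So a further subsequence converges on compact time
intervals to an $f_s$-geodesic $z$, with $r\geq r_1$ at time $0$. We may assume that
$\ell(z_n)$ converges in $[2\ell_0,\infty]$.

Suppose that $\ell(z_n)\to\infty$. Then $\int_{\R}r(z,\dot z)^2dt\leq L(s)$, by \eqref{bound}.
Since $r(z,\dot z)$ is Lipschitz, it tends to zero at both ends. So $z$ is homoclinic to
$\gamma$.

Suppose that the limit is finite. Then $z$ is closed and $\int_zr^2\leq L(s)$. For large
$n$, the function $\psi_2$ vanishes near $\ell(z_n)$. If $z$ were hyperbolic, lemma
\ref{L-basic}(d) would place $z_n$ on a non-degenerate critical circle of index $\ind z$.
By lemma \ref{L-E}(c), it would be inessential in the degrees $3n\pm1$ for large $n$. So
$z$ is non-hyperbolic. \qed

\section{Magnetic flows in a fixed cohomology class}\label{S6}

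Propositions \ref{P-three} and \ref{P-homo} both concern a family
$f_s=(f+sh)/(1+s)$ with $\bar h=0$; in the first one $h=0$. The mean value of $f_s$ is
$\bar f/(1+s)$. It remains to deal with this change of cohomology class.

\subsection{Proof of theorem \ref{T2}}
Let $\{\m V_j\}$ be a countable basis of non-empty open sets for the $C^\infty$-topology
of $\m F_0$. The sets
\[
 Z_j=\{a\in\R;\ (a+\m V_j)\cap\m P=\emptyset\}
\]
are closed, and $\m Q=\bigcup_j(Z_j+\m V_j)$. Fix $j$, and let $Z^*$ be the set of
$a\in Z_j$ such that $a=0$ or $a$ is a Lebesgue density point of $Z_j$. It has full measure
in $Z_j$. We claim that $Z^*=\emptyset$.

Suppose not. Let $\m U\subset\m Q$ be the set of admissible functions in $Z^*+\m V_j$. It is
not empty, by proposition \ref{P-Q}. Given $f\in\m U$, $h\in\m F_0$ and $s_0>0$, we have
$f_s\in\m U$ for a set of $s\in(0,s_0)$ of positive measure. Indeed, for small $s$ the
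function $f_s$ is admissible and $f_s-\bar f_s\in\m V_j$. The condition
$\bar f/(1+s)\in Z^*$ holds for all $s$ if $\bar f=0$, and otherwise on a set of density one
at $s=0$.

Functions in $\m Q$ have only hyperbolic closed orbits. So proposition \ref{P-three} gives
an element of $\m U$ with a prime contractible hyperbolic closed orbit of index $3$.
Applied to this element, proposition \ref{P-homo} gives an element of $\m U$ with a
non-hyperbolic closed orbit or a homoclinic orbit. This contradicts proposition
\ref{P-Q}.

Hence each $Z_j$ is a closed set of measure zero that does not contain $0$. The mean value
of $f/\sqrt{2c}$ is $\int_M\Omega\big/(\sqrt{2c}\,\mathrm{area}(M))$. So the theorem holds
with $\m N=\sqrt2\,\mathrm{area}(M)\cdot\bigcup_jZ_j$. \qed

\subsection{Proof of corollary \ref{C}}
Openness in $\Omega$ and in $c$ follows from the openness of $\m P$. Density in (a) holds
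because $\R\setminus\m N$ is dense and contains $0$. For (b), choose a countable dense set
of energies to which theorem \ref{T2} applies in the given class, and intersect the
corresponding open and dense sets of forms. \qed

\subsection{Proof of theorem \ref{T1}}
We restore the cohomology class by adding flux away from the orbits that we have found.

\begin{lem}\label{L-flux}
For each non-empty open set $W\subset M$ there is $C>0$ with the following property. Let
$z$ be a unit speed curve, closed or defined on $\R$, that spends a total time at most $L$
in $W$. Then there is $k\in\m F_1$, supported in $W$ and vanishing near $z$, with
$\|k\|_{C^1}\leq C(L+1)$.
\end{lem}

\begin{proof}
Divide a closed coordinate square in $W$ into $N^2$ equal cells. The core of a cell is the
concentric square of half its size. If $z$ meets a core and is not contained in the cell,
it spends a time at least $1/(C'N)$ in the interior of the cell, where $C'$ depends only on
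the square. So $z$ meets at most $1+C'LN$ cores. Take $N$ comparable with $L+1$ and so large
that at least half of the cores are missed. Put a rescaled copy of a fixed non-negative
bump function in the interior of each missed core. The sum has $C^1$-norm $O(N)$, and its
mean value is bounded away from zero. Divide it by its mean value.
\end{proof}

Suppose that a non-empty $C^1$-open subset $\m U$ of $\m F_a$ is disjoint from $\m P$. Then
$\m U\subset\m Q$. By proposition \ref{P-Q}, we can shrink $\m U$ so that all its elements are
admissible.

Let $f\in\m U$, and let $f_s$, $L$ and the $f_s$-geodesics $z$ be given by proposition
\ref{P-three}. Apply lemma \ref{L-flux} to $z$, and put
\[
 \tilde f_s=f_s+\frac{as}{1+s}\,k\ \in\ \m F_a .
\]
Then $\tilde f_s=f_s$ near $z$, and $\|\tilde f_s-f\|_{C^1}\leq Cs\,(L(s)+1)$. The function $L$
is integrable and $1/s$ is not. So every set of full measure in $(0,s_0)$ contains a
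sequence $s\to0$ along which $sL(s)\to0$. Hence $\tilde f_s\in\m U$ for a suitable $s$. As
$\m U\subset\m Q$, the curve $z$ is a prime contractible hyperbolic closed
$\tilde f_s$-geodesic of index $3$.

Rename this function $f$ and this orbit $\gamma$, and apply proposition \ref{P-homo}. Take
$W$ at a positive distance from $\gamma$. The curve $z$ given by that proposition spends a
time at most $CL(s)$ in $W$. The same correction gives $\tilde f_s\in\m U$ with
$\tilde f_s=f_s$ near $z\cup\gamma$. Its flow has a non-hyperbolic closed orbit or a
homoclinic orbit, which contradicts proposition \ref{P-Q}. So $\m P\cap\m F_a$ is
$C^1$-dense in $\m F_a$ for every $a$. \qed

\appendix
\section{Magnetic flows on the critical level}

The following lemma completes the proof of proposition \ref{P-Q}. It covers, for example,
the horocycle flow.

\begin{lem}\label{L-crit}
If $M\neq S^2$ and $\mu(f)=1$, there are arbitrarily $C^\infty$-small functions
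$k\in\m F_0$ with $\mu(f+k)>1$.
\end{lem}

\begin{proof}
Take a small circle in $M$ whose geodesic curvature exceeds $\|f\|_{C^0}$ everywhere. Take
an arbitrarily small $k\in\m F_0$ whose zero set is this circle. We show that $\mu(f+k)>1$
or $\mu(f-k)>1$. Suppose not.

Let $\eta_\pm$ be primitives of the lifts of $(f\pm k)\Omega_0$ to the universal covering
$\tilde M$. For a Lipschitz path $\alpha$ in $\tilde M$, put
$A_\pm(\alpha)=\length(\alpha)-\int_\alpha\eta_\pm$. By assumption, $A_\pm\geq0$ on closed
curves. So the infimum of $A_\pm$ over the paths with given endpoints is finite, and it is
a locally Lipschitz function of the endpoints. Let $e_\pm(\alpha)\geq0$ be the difference
between $A_\pm(\alpha)$ and this infimum. It is invariant under deck transformations.

Since $\mu(f)=1$, there are closed curves $\zeta_j$ in $\tilde M$ with
\[
 A_+(\zeta_j)+A_-(\zeta_j)=o(\length\zeta_j).
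\]
Iterating them, we may assume that their lengths tend to infinity. Cut $\zeta_j$ into arcs
of length one and a shorter remainder. Replacing the arcs by other paths with the same
endpoints gives a closed curve. So the sum of the numbers $e_\pm$ over the arcs is at most
$A_\pm(\zeta_j)$. Thus there are unit speed arcs $\alpha_j$ of length one with
$e_+(\alpha_j)+e_-(\alpha_j)\to0$.

After deck transformations, a subsequence converges uniformly to a Lipschitz arc $\alpha$,
and $\int_{\alpha_j}\eta_\pm\to\int_\alpha\eta_\pm$. Hence
$0\leq e_\pm(\alpha)=\length(\alpha)-1\leq0$. So $\alpha$ has length one and minimizes both
$A_+$ and $A_-$. It is therefore an $(f+k)$-geodesic and an $(f-k)$-geodesic. Then $k=0$ on
$\alpha$, and $\alpha$ is an $f$-geodesic contained in our circle. This contradicts the
choice of the circle.
\end{proof}

\end{document}
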